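\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Def}{Definition}[section]
\newtheorem{Theo}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Koro}[Def]{Corollary}
\theoremstyle{definition}
\newtheorem{Bsp}[Def]{Example}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\pres}{pres}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\DPic}{DPic}
\newcommand{\Br}{{\rm Br}}
\newcommand{\StHom}{\underline{\rm Hom}}
\newcommand{\StEnd}{\underline{\rm End}}
\newcommand{\stm}[1]{#1\mbox{-}\underline{\rm mod}}
\newcommand{\K}{\mathscr K}
\newcommand{\D}{\mathscr D}
\newcommand{\T}{\mathscr T}
\newcommand{\cO}{\mathcal O}
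\newcommand{\ZZ}{\mathbb Z}

\title{Algebras derived or stably equivalent to a centralizer matrix algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over an arbitrary field, we determine all finite-dimensional algebras that are derived equivalent, almost $\nu$-stable derived equivalent, or stably equivalent of Morita type to the centralizer algebra of a given square matrix. Apart from separable factors in the last case, each of them is again the centralizer algebra of a matrix, and the possible matrices are described by their elementary divisors. For general stable equivalences the analogous statement holds unless a maximal elementary divisor is the square of an irreducible polynomial or the cube of an inseparable one; there are counterexamples of both types. We also prove that centralizer matrix algebras are silting-discrete, classify their tilting complexes by braid groups, and compute the derived Picard groups of their blocks.
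\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

Let $R$ be a field and $c$ an element of the full matrix algebra $M_n(R)$. The \emph{centralizer matrix algebra} of $c$ is
$$S_n(c,R):=\{a\in M_n(R)\mid ac=ca\}.$$
It is the endomorphism algebra of the $R[x]$-module $R^n$ on which $x$ acts as $c$. Examples are the finite-dimensional quotients of $R[x]$, their Auslander algebras, and the endomorphism algebras of permutation modules of cyclic groups.

Li and Xi \cite[Theorem 1.2]{LX1} decided when two centralizer matrix algebras are Morita, derived or almost $\nu$-stable derived equivalent (see also \cite{LX2}). They also decided when the two are stably equivalent of Morita type, provided that $R$ is perfect or both matrices have finite order. Stable equivalences over arbitrary fields were later treated in \cite{LX3}, and singular equivalences in \cite{CX}.

These classifications assume that \emph{both} algebras are centralizer matrix algebras, so they describe only the part of an equivalence class that lies inside this family. Less is known about the rest of the class. Hu, Ma, Zhang and Zhao \cite{HMZZ} showed that tilting modules of projective dimension at most one do not lead out of the family. Sauter \cite{Sa}, continuing \cite{Ge}, classified the tilting complexes over the Auslander algebra of $R[x]/(x^r)$. By \cite{LX3}, the number of non-projective simple modules is constant on the whole stable equivalence class. Here we consider the general problem.

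\medskip
\textbf{Question.} Given $c\in M_n(R)$, which $R$-algebras are derived equivalent, or stably equivalent (of Morita type), to $S_n(c,R)$?

\medskip
We use the following notation, mostly from \cite{LX1}. Let $\mathcal M_c$ be the set of elementary divisors of $c$ that are maximal under divisibility. For $h=f^r\in\mathcal M_c$ with $f$ irreducible, let $P_c(h)$ be the set of all $a$ such that $f^a$ is an elementary divisor of $c$. Put
$$\mathcal R_c:=\{h\in\mathcal M_c\mid h\text{ is reducible}\},\qquad
\mathcal N_c:=\{h\in\mathcal M_c\mid h\text{ has a multiple root in }\overline R\}.$$
Thus $\mathcal N_c$ consists of $\mathcal R_c$ and the inseparable irreducible members of $\mathcal M_c$.

The \emph{gap sequence} of a set $P=\{p_1<\dots<p_s\}$ of positive integers is $(p_1,p_2-p_1,\dots,p_s-p_{s-1})$. We write $\mathcal H_P$ for the multiset of its entries, and $\mathcal J_P:=\{p_s\}\cup\{p_s-p_i\mid i<s\}$.

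\begin{Def}\rm
Let $c$ and $d$ be square matrices over $R$. All bijections $\pi$ below are required to satisfy $R[x]/(h)\simeq R[x]/(\pi h)$ as $R$-algebras for every $h$.

$(1)$ We write $c\stackrel{D}\sim d$ if there is a bijection $\pi:\mathcal M_c\to\mathcal M_d$ with $\mathcal H_{P_d(\pi h)}=\mathcal H_{P_c(h)}$ for all $h$.

$(2)$ We write $c\stackrel{AD}\sim d$, $c\stackrel{SM}\sim d$ or $c\stackrel{SM^*}\sim d$ if there is a bijection $\pi:\mathcal M_c\to\mathcal M_d$, $\pi:\mathcal R_c\to\mathcal R_d$ or $\pi:\mathcal N_c\to\mathcal N_d$, respectively, such that $P_d(\pi h)$ equals $P_c(h)$ or $\mathcal J_{P_c(h)}$ for each $h$.
\end{Def}

The relations $D$, $AD$ and $SM$ were introduced in \cite{LX1}. The relation $SM^*$ agrees with $SM$ if $R$ is perfect or both matrices have finite order. Our main result is the following.

\begin{Theo}\label{main}
Let $R$ be any field, $c\in M_n(R)$, and let $B$ be any finite-dimensional $R$-algebra.

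$(1)$ $B$ is derived equivalent to $S_n(c,R)$ if and only if $B\simeq S_m(d,R)$ for some $d\stackrel{D}\sim c$.

$(2)$ $B$ is almost $\nu$-stable derived equivalent to $S_n(c,R)$ if and only if $B\simeq S_m(d,R)$ for some $d\stackrel{AD}\sim c$.

$(3)$ $B$ is stably equivalent of Morita type to $S_n(c,R)$ if and only if $B\simeq S_m(d,R)\times E$ for some $d\stackrel{SM^*}\sim c$ and some separable algebra $E$.

$(4)$ Suppose that $\mathcal M_c$ contains no square of an irreducible polynomial and no cube of an inseparable irreducible polynomial. Then $B$ is stably equivalent to $S_n(c,R)$ if and only if $B\simeq S_m(d,R)\times E$ for some $d\stackrel{SM}\sim c$ and some semisimple algebra $E$.
\end{Theo}

In (3) and (4) we allow $m=0$ and $E=0$. Parts (1)--(3) have no hypothesis on $R$, $c$ or $B$. Neither exclusion in (4) can be dropped (Example \ref{ex-stable}); we do not determine the stable equivalence classes in the excluded cases.

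Part (1) comes from a description of all tilting complexes. Let $\Br_s$ be the braid group with standard generators $\sigma_1,\dots,\sigma_{s-1}$. It acts on sequences of length $s$ by permuting their entries, and we write $\Br_\gamma$ for the stabilizer of a sequence $\gamma$.

\begin{Theo}\label{tilt}
Let $R$ be any field and $c\in M_n(R)$.

$(1)$ $S_n(c,R)$ is silting-discrete.

\noindent Let $A$ be the block of $S_n(c,R)$ belonging to $h\in\mathcal M_c$, and let $\gamma=(\gamma_1,\dots,\gamma_s)$ be the gap sequence of $P_c(h)$.

$(2)$ The group $\ZZ\times\Br_s$ acts freely and transitively, by shifts and mutations, on the isomorphism classes of basic tilting complexes over $A$.

$(3)$ The derived Picard group of $A$ is
$$\DPic_R(A)\simeq\Aut_R\big(R[x]/(h)\big)\times\ZZ\times\Br_\gamma .$$
\end{Theo}

For $h=x^s$ and $\gamma=(1,\dots,1)$, parts (2) and (3) recover the results of \cite{Sa}, which are not used here.

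\begin{Koro}\label{cor}
Let $R$ be any field, $c\in M_n(R)$ and $d\in M_m(R)$.

$(1)$ Every algebra derived equivalent to $S_n(c,R)$ is the endomorphism algebra of a tilting $S_n(c,R)$-module of projective dimension at most one.

$(2)$ The derived equivalence class of $S_n(c,R)$ consists of finitely many Morita classes. If $\mathcal M_c=\{h\}$ and the distinct entries of $\mathcal H_{P_c(h)}$ have multiplicities $m_1,\dots,m_t$, their number is $(m_1+\dots+m_t)!/(m_1!\cdots m_t!)$.

$(3)$ $S_n(c,R)$ and $S_m(d,R)$ are stably equivalent of Morita type if and only if $c\stackrel{SM^*}\sim d$.
\end{Koro}

The main step is to show that the morphisms of non-positive degree between the summands of any silting complex can be computed in the derived category of $R[x]$ (Proposition \ref{all-good}). This rests on the $1$-Calabi--Yau property of finite-dimensional $R[x]$-modules.

Several ideas come from earlier work. Controlling a derived equivalence class through iterated mutation is the method of Aihara and Mizuno \cite{AM} for preprojective algebras and of August \cite{Au} for contraction algebras. Comparing mutations with approximation triangles in a second triangulated category is in the spirit of Dugas \cite{Du}. Reduction modulo a central element is due to \cite{EJR} and was applied to centralizer matrix algebras in \cite{HLZ}. For stable equivalences we pass to the Frobenius part, as in \cite{MV2,HX2,LX1,LX3}.

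Section \ref{pre} collects the known results that we need and proves some lemmas on modules over $R[x]$. Section \ref{proofs} contains the proofs of the results above, and Section \ref{examples} gives examples and questions.

\section{Preliminaries}\label{pre}

Algebras are finite-dimensional over $R$, modules are finitely generated left modules, and equivalences are $R$-linear. Morphisms are composed from left to right. We write $D=\Hom_R(-,R)$, and $Z(A)$ for the center of $A$. A \emph{brick} is a module whose endomorphism ring is a division ring. For almost $\nu$-stable derived equivalences see \cite{HX1}.

\subsection{Silting objects}

Let $\K$ be the bounded homotopy category of projective modules over an algebra. An object $U$ is \emph{silting} if it generates $\K$ as a thick subcategory and $\Hom(U,U[i])=0$ for $i>0$. It is \emph{tilting} if this vanishing also holds for $i<0$. Unless stated otherwise, silting objects are basic and are taken up to isomorphism.

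Write $U\ge V$ if $\Hom(U,V[i])=0$ for all $i>0$, and let $[V,U]$ be the set of silting objects between $V$ and $U$. The algebra is \emph{silting-discrete} if all these intervals are finite.

For a silting object $U=X\oplus W$ with $X\neq0$, form a triangle
\begin{equation}\label{mut}
X\longrightarrow W'\longrightarrow Y\longrightarrow X[1]
\end{equation}
whose first map is a minimal left $\add W$-approximation. The \emph{left mutation} of $U$ at $X$ is $\mu_XU:=Y\oplus W$. It is \emph{irreducible} if $X$ is indecomposable. Right mutations are defined dually. We use the following facts from \cite[Section 2]{AI}.

\begin{itemize}
\item[(S1)] The relation $\ge$ is a partial order on silting objects. Mutations are silting, $U>\mu_XU$, and left and right mutation are inverse to each other.
\item[(S2)] If $U>V$, then $\mu_XU\ge V$ for some indecomposable $X$ \cite[Proposition 2.36]{AI}. Hence, if $[V,U]$ is finite, $V$ is reached from $U$ by irreducible left mutations.
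\item[(S3)] Let $U\ge V$ and let $m$ be minimal with $V\ge U[m]$. The last term $U_m$ of the minimal $\add U$-resolution of $V$ is nonzero. If $U\ge V'$ and $\Hom(V,V'[m])=0$, then $U_m$ has no indecomposable summand in common with the minimal right $\add U$-approximation of $V'$ \cite[Proposition 2.23, Lemma 2.25]{AI}.
\end{itemize}

\begin{Lem}\label{order}
Let $U=X\oplus W\ge V$ be silting objects. Then $\mu_XU\ge V$ if and only if every morphism $X\to V$ factors through $\add W$. In particular:

$(1)$ If $\mu_XU\ge V$, then $X$ and $V$ have no common indecomposable summand.

$(2)$ If $X=X_1\oplus X_2$ and $\mu_{X_k}U\ge V$ for $k=1,2$, then $\mu_XU\ge V$.
\end{Lem}

\begin{proof}
By (\ref{mut}), $\Hom(Y,V[i])=0$ for $i\ge2$, and $H:=\Hom(Y,V[1])$ is the quotient of $\Hom(X,V)$ by the maps factoring through $\add W$. This gives the criterion and (1). In (2), all maps between $X_1$ and $X_2$ are radical, so the hypothesis gives $H=\rad(\End X)H$. Hence $H=0$.
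\end{proof}

The next lemma is the criterion of \cite[Theorem 2.4]{AM}. We recall its proof because we need it over an arbitrary field.

\begin{Lem}\label{criterion}
Let $\mathscr S$ be a set of silting objects closed under irreducible left mutation. Suppose that $\End(U)$ has only finitely many bricks for each $U\in\mathscr S$. If $U\in\mathscr S$ and $U\ge V$, then $[V,U]$ is finite and $V\in\mathscr S$.
\end{Lem}

\begin{proof}
The interval $[U[1],U]$ is in bijection with the basic support $\tau$-tilting $\End(U)$-modules \cite[Theorem 0.2]{IJY}. These are finite in number when the bricks are \cite[Theorem 4.2]{DIJ}. So $[U[1],U]$ is finite, and it lies in $\mathscr S$ by (S2).

It suffices to prove, by induction on $\ell$, that $[U[\ell],U]$ is finite for all $U\in\mathscr S$. Let $\ell\ge2$ and $V\in[U[\ell],U]$. Choose $U'$ minimal in $[U[1],U]$ with $U'\ge V$. Then $V\ge U[\ell]\ge U'[\ell]$.

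Suppose that $V\not\ge U'[\ell-1]$. Let $X$ be an indecomposable summand of the last term $U'_\ell$ of the minimal $\add U'$-resolution of $V$. We have $\Hom(V,V[\ell])=0=\Hom(V,U[1][\ell])$. So (S3) and Lemma \ref{order} give $\mu_XU'\ge V$ and $\mu_XU'\ge U[1]$, contradicting minimality. Thus $[U[\ell],U]$ is covered by the finitely many intervals $[U'[\ell-1],U']$, which are finite by induction.
\end{proof}

\subsection{Stable equivalences}

Algebras $A$ and $B$ are \emph{stably equivalent} if their stable module categories $\stm A$ and $\stm B$ are equivalent. They are \emph{stably equivalent of Morita type} if there are bimodules ${}_AX_B$ and ${}_BY_A$, projective on each side, such that $X\otimes_BY$ and $Y\otimes_AX$ are the direct sums of $A$ and $B$, respectively, with projective bimodules. The \emph{stable center} $Z^{\rm st}(A)$ is the quotient of $Z(A)$ by the bimodule endomorphisms of $A$ that factor through a projective bimodule.

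\begin{Lem}\label{morita-type}
$(1)$ {\rm\cite[Theorem 2.2]{Liu}} Two algebras are stably equivalent of Morita type if and only if there is a bijection between their non-separable blocks such that corresponding blocks are stably equivalent of Morita type.

$(2)$ {\rm\cite{Br}} Stable equivalences of Morita type preserve the stable center.

$(3)$ {\rm\cite[Lemma 4.8]{LiuXi2}, \cite[Lemma 3.1]{HX2}} Let $A$ and $B$ be stably equivalent of Morita type and without semisimple blocks. Then $X$ and $Y$ can be chosen without projective summands, and in that case $X\otimes_B-$ is both left and right adjoint to $Y\otimes_A-$.

$(4)$ {\rm\cite[Theorem 1.2]{CPX}} In the situation of $(3)$, let $e\in A$ and $\varepsilon\in B$ be idempotents with $X\otimes_BYe\in\add(Ae)$ and $\add(B\varepsilon)=\add(Ye)$. Then $eAe$ and $\varepsilon B\varepsilon$ are stably equivalent of Morita type.

$(5)$ {\rm\cite[Section 3]{LiuXi3}} If $C$ is self-injective and $N$ is a $C$-module, then $\End_C(C\oplus N)$ and $\End_C(C\oplus\Omega N)$ are stably equivalent of Morita type.
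\end{Lem}

A \emph{node} is a non-projective, non-injective simple module such that the almost split sequence starting in it has a projective middle term. The following results are due to Mart\'inez-Villa \cite[Theorem 2.10]{MV1}, \cite[Proposition 1.5, Theorem 1.7]{MV2}; compare \cite[Lemma 3.6]{LX1}.

\begin{Lem}\label{MV}
$(1)$ An algebra with a node is stably equivalent to an algebra without nodes that has a simple projective non-injective module.

\noindent Let $F$ be a stable equivalence between algebras with neither nodes nor semisimple blocks.

$(2)$ $F$ induces a bijection $F'$ between the indecomposable non-injective projective modules, and $F'$ preserves simple modules.

$(3)$ Let $0\to N_1\oplus Q_1\to N_2\oplus Q_2\oplus P\to N_3\to0$ be exact without split summands. Assume that the $N_i$ have no projective summands, the $Q_i$ are projective without injective summands, and $P$ is projective-injective. Then there is an exact sequence
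$$0\to FN_1\oplus F'Q_1\to FN_2\oplus F'Q_2\oplus P'\to FN_3\to0$$
without split summands, in which $P'$ is projective-injective.
\end{Lem}

Parts (1) and (2) have the following consequence.
\begin{itemize}
\item[$(\dagger)$] If an algebra has neither nodes nor simple projective modules, then no algebra stably equivalent to it has a node.
\end{itemize}

For an idempotent $e\in A$, let $\pres(Ae)$ be the category of modules having a projective presentation by modules in $\add(Ae)$. The functor $N\mapsto eN$ is an equivalence from $\pres(Ae)$ to $eAe$-mod \cite[II.2]{ARS}. Projective covers of modules in $\pres(Ae)$ lie in $\add(Ae)$. Hence the image of $\pres(Ae)$ in $\stm A$ is equivalent to $\stm{eAe}$.

\subsection{Modules over quotients of polynomial algebras}\label{poly}

Fix an irreducible polynomial $f$ and an integer $r\ge1$. Put
$$\cO:=R[x]_{(f)},\qquad K:=\cO/(f),\qquad \Lambda:=\cO/(f^r),\qquad M(a):=\cO/(f^a).$$
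The algebra $\Lambda$ is symmetric. The block of $S_n(c,R)$ belonging to $h=f^r\in\mathcal M_c$ is Morita equivalent to
$$\End_\Lambda(M),\qquad M:=\bigoplus_{a\in P_c(h)}M(a).$$
Its center is $\Lambda$. It determines $P_c(h)$, which is the set of Loewy lengths of the endomorphism rings of its indecomposable projective modules. It is non-semisimple exactly when $h\in\mathcal R_c$, and non-separable exactly when $h\in\mathcal N_c$. For $r\ge2$ it has no simple projective module, and it has a node only for $r=2$ \cite[Lemma 2.10]{LX1}.

An algebra Morita equivalent to $\End_\Lambda(M)$ is isomorphic to $\End_\Lambda(N)$ for some $N$ with $\add N=\add M$. If such modules $N$ are given for finitely many distinct monic polynomials $f$, the product of their endomorphism algebras is $S_m(d,R)$, where $d$ is the matrix of $x$ on their direct sum.

Let $\D$ be the bounded derived category of $\cO$-complexes with cohomology of finite length. Since $\cO$ is hereditary, every object of $\D$ is a direct sum of objects $M(a)[j]$. Let $(-)^*$ denote Matlis duality over $\cO$. There is a bifunctorial isomorphism
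\begin{equation}\label{CY}
\Hom_\D(X,Y[1])\simeq\Hom_\D(Y,X)^*.
\end{equation}
Indeed, $\mathbf R\!\Hom(X,Y)\simeq\mathbf R\!\Hom(V,\cO)$ for $V=\mathbf R\!\Hom(Y,X)$, and $\mathbf R\!\Hom(V,\cO)[1]\simeq V^*$ for every $V\in\D$.

When $T$ is a module, the next lemma also follows from \cite{HLZ}.

\begin{Lem}\label{bricks}
For every $T\in\D$, the algebra $\End_\D(T)$ has only finitely many bricks.
\end{Lem}

\begin{proof}
Assume that $T$ is basic and put $\Gamma=\End_\D(T)$. The central element $f$ acts on a brick as a nilpotent endomorphism, hence as zero. So it suffices to show that the $K$-algebra $\Gamma/f\Gamma$ is representation-finite.

The summands $M(a)[j]$ of $T$ with a fixed $j$ form the $j$-th \emph{layer}, which we order by $a$. Define a quiver $Q$ whose vertices are the indecomposable summands of $T$, with two kinds of arrows.
\begin{itemize}
\item Consecutive members of a layer are joined by two opposite arrows, representing the canonical injection and surjection.
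\item If the layers $j$ and $j+1$ are nonempty, with longest members $M(a)[j]$ and $M(b)[j+1]$, there is an arrow $M(a)[j]\to M(b)[j+1]$ representing a generator of $\Ext^1_\cO(M(a),M(b))$.
\end{itemize}
Every Hom-module between two vertices is cyclic over $\cO$ and, if nonzero, is generated by a path. Within a layer this is clear. Between layers it holds because $\cO$ is hereditary, so that $\Ext^1(M(a),M(b))\to\Ext^1(M(a'),M(b'))$ is surjective for $a'\le a$ and $b'\le b$.

The product of two opposite arrows lies in $f\Gamma$, and the product of two arrows of the second kind is zero. Hence $\Gamma/f\Gamma$ is a quotient of $KQ/I$, where $I$ is generated by these paths of length two. At most two arrows start, and at most two end, at each vertex. Each arrow has at most one successor and at most one predecessor with which its product is not in $I$. Thus $KQ/I$ is a string algebra.

Identifying opposite arrows turns $Q$ into a forest. A string cannot cross an edge of this forest and return at once, since that would be a relation, the inverse of a relation, or a letter followed by its inverse. So there are finitely many strings and no bands, and $KQ/I$ is representation-finite by \cite{BR}.
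\end{proof}

We turn to stable categories. For $0<a,b<r$, the module $\StHom_\Lambda(M(a),M(b))$ is cyclic of length $\min\{a,b,r-a,r-b\}$; in particular it is nonzero. A stable self-equivalence of $\Lambda$ either fixes all $M(a)$ or sends each $M(a)$ to $\Omega M(a)=M(r-a)$ \cite[Lemma 2.9]{LX1}.

\begin{Lem}\label{uniserial}
Let $\Lambda_i=R[x]/(f_i^{r_i})$ for $1\le i\le t$, with $f_i$ irreducible and $r_i\ge2$. Assume that $t=1$ or that all $r_i\ge3$. Let $C$ be a basic self-injective algebra without semisimple blocks, and let $\Psi$ be a stable equivalence from $\prod_i\Lambda_i$ to $C$. Then $C=\prod_iC_i$, where $\Psi$ restricts to a stable equivalence from $\Lambda_i$ to $C_i$, and $C_i$ is a local uniserial algebra of Loewy length $r_i$ with $C_i/\rad C_i\simeq R[x]/(f_i)$.
\end{Lem}

\begin{proof}
The indecomposable non-projective $C$-modules fall into $t$ classes, and the stable Hom-space between two of them is nonzero exactly when they lie in the same class. A nonzero map between such a module and a simple module, in either direction, is stably nonzero. Hence each class contains exactly one simple module $S$, and the top and socle of every member of the class lie in $\add S$. If $t=1$, it follows that $C$ is local.

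Suppose that all $r_i\ge3$. Then the class of $S$ has a non-simple member, so the projective cover $P$ of $S$ has Loewy length at least $3$. Thus $P/\rad^2P$ belongs to the class of $S$, and $\rad P/\rad^2P\in\add S$. So there are no extensions between distinct simple modules, and the blocks of $C$ are local and correspond to the classes.

We may now take $t=1$ and drop the index. Both $S$ and $\Omega S$ have a division ring as stable endomorphism ring, so each corresponds to $M(1)$ or $M(r-1)$. Therefore $C/\rad C\simeq K$, and $\Ext^1_C(S,S)\simeq\StHom_C(\Omega S,S)$ has $R$-dimension $[K:R]$. Hence $\rad C/\rad^2C$ is simple on both sides, and $C$ is uniserial. It has $r-1$ indecomposable non-projective modules, so its Loewy length is $r$.
\end{proof}

\begin{Lem}\label{rigid}
Let $r\ge2$, and let $C$ be a local uniserial algebra of Loewy length $r$ with $C/\rad C\simeq K$ that is stably equivalent to $\Lambda$. Then $C\simeq\Lambda$ in each of the following cases:

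{\rm(a)} $r\ge4$;

{\rm(b)} $r=3$ and $f$ is separable;

{\rm(c)} $C$ and $\Lambda$ are stably equivalent of Morita type.
\end{Lem}

\begin{proof}
Put $J=\rad C=Ct$, $S=C/J$ and $L=C/J^2$. Note that $\dim_RC=\dim_R\Lambda$. We make two reductions.

First, it suffices to show that $C/J^2\simeq R[x]/(f^2)$ as algebras. Indeed, a lift $y\in C$ of $x$ then generates $C$ and satisfies $f(y)^r=0$. So $C$ is a quotient of $\Lambda$ of the same dimension.

Second, if $f$ is separable, it suffices to show that the left and right actions of $C/J$ on $J/J^2$ agree. Indeed, by Wedderburn's principal theorem, $C/J^2$ and $R[x]/(f^2)$ are then both isomorphic to $K[t]/(t^2)$.

(a) Every homomorphism $L\to C$ has image in $J^{r-2}\subseteq J^2$. Hence $\StEnd_C(L)\simeq C/J^2$. This algebra is also some $\StEnd_\Lambda(M(a))$, so by dimension it is $R[x]/(f^2)$.

(b) The elements of $\Lambda$ give natural endomorphisms of the identity functor of $\stm\Lambda$, and hence of $\stm C$. Every $\lambda\in C/J=\StEnd_C(S)$ is the value $\eta_S$ of such a natural endomorphism $\eta$. Let $\eta_L$ be represented by right multiplication by $z\in C$. No nonzero map $L\to S$ or $S\to L$ factors through a projective module. Naturality for the projection $L\to S$ therefore gives $z+J=\lambda$. Naturality for the map $S\to L$, $1\mapsto t$, gives $\lambda t=tz=t\lambda$ in $J/J^2$.

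(c) Put $h=f^r$. The annihilator of $x-y$ in $R[x,y]/(h(x),h(y))$ is generated by $(h(x)-h(y))/(x-y)$. Hence $Z^{\rm st}(\Lambda)=R[x]/(h,h')$, and this algebra is a quotient of $Z(C)$ by Lemma \ref{morita-type}(2).

If $f$ is inseparable, then $h'=0$, and comparing dimensions gives $C=Z(C)\simeq\Lambda$. If $f$ is separable, then $f$ divides $h'$, so the local algebra $Z(C)$ has residue field $K$. Thus $Z(C)\to C/J$ is surjective, and the second reduction applies.
\end{proof}

\section{Derived and stable equivalences with an arbitrary algebra}\label{proofs}

\subsection{Silting and tilting complexes: Proof of Theorem \ref{tilt}}

We keep the notation of Section \ref{poly}. Let $M=M(p_1)\oplus\dots\oplus M(p_s)$ with $p_1<\dots<p_s=r$, and let $A=\End_\Lambda(M)$. We identify the bounded homotopy category of projective $A$-modules with
$$\K:=\K^b(\add M),$$
so that $A$ corresponds to $M$. Regarding a complex in $\add M$ as a complex of $\cO$-modules defines a triangle functor $\Phi:\K\to\D$. For $X,Y\in\K$ it gives maps
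$$\varphi^i(X,Y):\Hom_\K(X,Y[i])\longrightarrow\Hom_\D(\Phi X,\Phi Y[i]).$$
Call a silting object $U$ \emph{good} if $\varphi^i(U,U)$ is bijective for all $i\le0$. All shifts of $M$ are good.

\begin{Lem}\label{good}
Every left mutation of a good silting object is good.
\end{Lem}

\begin{proof}
Let $U=X\oplus W$ be good, with mutation triangle (\ref{mut}). We compare the long exact Hom-sequences of this triangle and of its image under $\Phi$. Let $i\le0$.

\emph{Step 1.} The five lemma, applied to
$$\Hom(W',W[i-1])\to\Hom(X,W[i-1])\to\Hom(Y,W[i])\to\Hom(W',W[i])\to\Hom(X,W[i]),$$
shows that $\varphi^i(Y,W)$ is bijective.

\emph{Step 2.} For $T\in\add U$, consider
$$\Hom(T,X[i])\to\Hom(T,W'[i])\to\Hom(T,Y[i])\to\Hom(T,X[i+1])\to\Hom(T,W'[i+1]).$$
For $i<0$, the five lemma shows that $\varphi^i(T,Y)$ is bijective. For $i=0$ we have $\Hom_\K(T,X[1])=0$. Hence $\varphi^0(T,Y)$ is injective, and its cokernel is the kernel of
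$$\Hom_\D(\Phi T,\Phi X[1])\longrightarrow\Hom_\D(\Phi T,\Phi W'[1]).$$
By (\ref{CY}) and the goodness of $U$, this map is the Matlis dual of $\Hom_\K(W',T)\to\Hom_\K(X,T)$. For $T\in\add W$ the latter is surjective, because $X\to W'$ is an approximation. So $\varphi^0(T,Y)$ is bijective for $T\in\add W$.

\emph{Step 3.} Finally, consider
$$\Hom(W',Y[i-1])\to\Hom(X,Y[i-1])\to\Hom(Y,Y[i])\to\Hom(W',Y[i])\to\Hom(X,Y[i]).$$
By Step 2, the comparison maps are bijective at the first, second and fourth terms, and injective at the fifth. Thus $\varphi^i(Y,Y)$ is bijective.
\end{proof}

\begin{Prop}\label{all-good}
The algebra $A$ is silting-discrete, and every silting object of $\K$ is good.
\end{Prop}

\begin{proof}
If $U$ is good, then $\End_\K(U)\simeq\End_\D(\Phi U)$ has finitely many bricks by Lemma \ref{bricks}. By Lemma \ref{good}, Lemma \ref{criterion} applies to the set of good silting objects. Every silting object $V$ satisfies $M[-j]\ge V$ for large $j$. Hence $V$ is good, and all intervals are finite.
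\end{proof}

\begin{Prop}\label{tilting}
For a silting object $U\in\K$, the following are equivalent.

{\rm(a)} $U$ is tilting.

{\rm(b)} $U$ has cohomology in only one degree, as a complex of $\Lambda$-modules.

{\rm(c)} A shift of $\Lambda$ is a direct summand of $U$.
\end{Prop}

\begin{proof}
We have $\Phi U\simeq\bigoplus_jH^j(U)[-j]$, and there is a nonzero homomorphism between any two nonzero $\cO$-modules of finite length. Hence (b) holds if and only if $\Hom_\D(\Phi U,\Phi U[i])=0$ for all $i<0$. Since $U$ is good, this is (a).

Suppose that $\Lambda$ is a summand of $U$. For $i>0$ we have
$$H^i(U)=\Hom_\K(\Lambda,U[i])=0,\qquad\Hom_\Lambda(H^{-i}(U),\Lambda)=\Hom_\K(U,\Lambda[i])=0.$$
So (c) implies (b).

Conversely, let $U$ be tilting, shifted so that $\Phi U\simeq N:=H^0(U)$. Then $\End_\cO(N)\simeq\End_\K(U)$ is derived equivalent to $A$. Its center $\cO/{\rm ann}(N)$ is therefore isomorphic to $\Lambda$ \cite[Proposition 9.2]{Ri1}. So there is an injection $\Lambda\to N$, and it lifts to a chain map $\Lambda\to U$. The induced injection of $\Lambda$ into the cokernel of $U^{-1}\to U^0$ splits, because $\Lambda$ is self-injective. A splitting defines a chain map $U\to\Lambda$ which is a retraction of $\Lambda\to U$.
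\end{proof}

Let $\T$ be the set of silting objects having $\Lambda$ as a summand. By Proposition \ref{tilting}, every tilting object is $U[j]$ for a unique $U\in\T$ and a unique $j\in\ZZ$. For $U\in\T$, the functor $\Phi$ is fully faithful on $\add U$. So we can number the indecomposable summands of $U$ in such a way that
$$U=U_1\oplus\dots\oplus U_s,\qquad\Phi U_i\simeq M(q_i),\qquad q_1<\dots<q_s=r,\qquad U_s=\Lambda.$$
Set $U_0=0$ and $q_0=0$, and let $\gamma(U)$ be the gap sequence of $\{q_1,\dots,q_s\}$. We call a map between summands of $U$ injective or surjective if its image under $\Phi$ is.

Let $i<s$. Any surjection or injection from $M(a)$ to $M(b)$ generates $\Hom_\cO(M(a),M(b))$. Hence any surjection $U_i\to U_{i-1}$ and any injection $U_i\to U_{i+1}$ together form a minimal left $\add(U/U_i)$-approximation. Under $\Phi$, its cone becomes the pushout of the two maps, which is $M(q_{i-1}+q_{i+1}-q_i)$; compare \cite[Lemma 2.6]{LX1}.

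Thus $\mu_iU:=\mu_{U_i}U$ lies in $\T$, the new summand is again the $i$-th one, and
\begin{equation}\label{swap}
\gamma(\mu_iU)\text{ is obtained from }\gamma(U)\text{ by exchanging the entries $i$ and $i+1$.}
\end{equation}
Right mutation at $U_i$ also preserves $\T$. By (S1), $\mu_i$ is therefore a bijection of $\T$.

\begin{Lem}\label{braid}
Let $U\in\T$, let $i\ne j$ be smaller than $s$, and put $X=U_i\oplus U_j$. Then
$$\mu_XU=\begin{cases}\mu_i\mu_jU=\mu_j\mu_iU&\text{if }|i-j|>1,\\ \mu_i\mu_j\mu_iU=\mu_j\mu_i\mu_jU&\text{if }|i-j|=1.\end{cases}$$
\end{Lem}

\begin{proof}
If $|i-j|>1$, neither of the two approximations involves the other mutated summand, and the claim is clear.

Let $j=i+1$, and put $L=U_{i-1}$ and $H=U_{i+2}$. Then $\mu_XU$ is obtained by replacing $U_i$ and $U_{i+1}$ by the cones of the maps $U_i\to L\oplus H$ and $U_{i+1}\to L\oplus H$, each of which consists of a surjection and an injection. The successive mutations $\mu_i,\mu_{i+1},\mu_i$ are given by the three homotopy pushout squares in the left diagram below, and $\mu_{i+1},\mu_i,\mu_{i+1}$ by those in the right one:
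$$\begin{array}{ccccc}
U_i&\to&U_{i+1}&\to&H\\
\downarrow&&\downarrow&&\downarrow\\
L&\to&Y_1&\to&Y_2\\
&&\downarrow&&\downarrow\\
&&L&\to&Y_3
\end{array}
\qquad\qquad
\begin{array}{ccccc}
U_{i+1}&\to&H&&\\
\downarrow&&\downarrow&&\\
U_i&\to&Y_1'&\to&H\\
\downarrow&&\downarrow&&\downarrow\\
L&\to&Y_2'&\to&Y_3'
\end{array}$$
Here all horizontal maps are injective and all vertical maps are surjective. The two results have new summands $Y_2\oplus Y_3$ and $Y_2'\oplus Y_3'$, respectively.

Two adjacent homotopy pushout squares compose to a homotopy pushout square, as one sees by cancelling a contractible summand of the iterated cone. Hence $Y_2$ and $Y_3'$ are cones of $U_i\to L\oplus H$, while $Y_3$ and $Y_2'$ are cones of $U_{i+1}\to L\oplus H$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{tilt}]
(1) The poset of silting objects of a product of algebras is the product of the posets of the factors. So (1) follows from Proposition \ref{all-good}.

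(2) By Lemma \ref{braid}, $\sigma_i\mapsto\mu_i$ defines an action of $\Br_s$ on $\T$. We have to show that it is transitive and free. If $U\ge V$ in $\T$, then $V$ is reached from $U$ by irreducible left mutations, by Proposition \ref{all-good} and (S2). None of them is at $\Lambda$, by Lemma \ref{order}(1). Hence
\begin{equation}\label{positive}
U\ge V\text{ in }\T\quad\Longrightarrow\quad V=\beta U\text{ for some positive braid }\beta.
\end{equation}

\emph{Transitivity.} Write $M=\Lambda\oplus C_0$, and let $\Lambda\oplus C_{k+1}$ be the right mutation of $\Lambda\oplus C_k$ at $C_k$. There are triangles $C_k[-1]\to C_{k+1}\to\Lambda^{n_k}\to C_k$. So $C_k$ is an iterated extension of $C_0[-k]$ and of objects $\Lambda[-a]$ with $a\ge0$. For $U\in\T$ we have $\Hom(\Lambda[-a],U[i])=0$ for $i>0$. For large $k$ we also have $\Hom(C_0[-k],U[i])=0$ for all $i>0$. Thus $\Lambda\oplus C_k$ is a common upper bound of $U$ and $M$ in $\T$, and (\ref{positive}) shows that $U$ and $M$ lie in the same orbit.

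\emph{Freeness.} Every braid has the form $\beta'^{-1}\beta$ with $\beta$ and $\beta'$ positive \cite{Ga}. So it suffices to show that $\beta U=\beta'U=:V$ implies $\beta=\beta'$ for positive braids. We use induction on the cardinality of $[V,U]$.

If $V=U$, both braids are trivial, since each $\mu_i$ strictly decreases the order. Otherwise write $\beta=\beta_1\sigma_i$ and $\beta'=\beta_1'\sigma_j$ with $\beta_1,\beta_1'$ positive. If $i=j$, apply the induction hypothesis to $\mu_iU$.

If $i\ne j$, put $X=U_i\oplus U_j$. Lemma \ref{order}(2) gives $\mu_XU\ge V$, so $V=\delta\mu_XU$ for a positive braid $\delta$. By Lemma \ref{braid}, $\mu_XU=\Delta U$ for a braid $\Delta=\alpha\sigma_i=\alpha'\sigma_j$ with $\alpha,\alpha'$ positive. The induction hypothesis for $\mu_iU$ and $\mu_jU$ yields $\beta_1=\delta\alpha$ and $\beta_1'=\delta\alpha'$. Hence $\beta=\delta\Delta=\beta'$.

(3) We use three standard facts about the group $\DPic_R(A)$ of two-sided tilting complexes \cite{Ri2,RZ}. The orbit of $A$ under it consists of the tilting complexes with endomorphism algebra isomorphic to $A$. Since $A$ is basic, the stabilizer of $A$ is $\Pic_R(A)$. Finally, the action on the center gives a homomorphism $\zeta:\DPic_R(A)\to\Aut_R(\Lambda)$.

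The summands of a tilting object are numbered by the Loewy lengths of their endomorphism rings. Hence every $F\in\DPic_R(A)$ commutes with the action of $\ZZ\times\Br_s$. By (2), the rule $F(M)=\theta(F)^{-1}M$ defines a homomorphism $\theta:\DPic_R(A)\to\ZZ\times\Br_s$ with kernel $\Pic_R(A)$. For $U\in\T$, we have $\End(U)\simeq A$ if and only if $\gamma(U)=\gamma$. So, by (\ref{swap}), the image of $\theta$ is $\ZZ\times\Br_\gamma$.

The group $\Pic_R(A)$ consists of the isomorphism classes of self-equivalences $G$ of $\add M$. Such a $G$ fixes $\Lambda$ up to isomorphism, and so induces an automorphism of $\Lambda=\End(\Lambda)$. The natural isomorphisms $N\simeq\Hom(\Lambda,N)\simeq\Hom(G\Lambda,GN)$ show that $G$ is the twist by an automorphism of $\Lambda$. Conversely, every such twist preserves $\add M$, and its action on the center recovers the automorphism. Thus $\zeta$ restricts to an isomorphism $\Pic_R(A)\to\Aut_R(\Lambda)$, and $(\zeta,\theta)$ is the required isomorphism.
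\end{proof}

\subsection{Derived equivalences: Proof of Theorem \ref{main}(1) and (2)}

\begin{proof}[\bf Proof of Theorem \ref{main}(1) and (2)]
The ``if'' parts are contained in \cite[Theorem 1.2]{LX1}.

Let $B$ be derived equivalent to $S_n(c,R)$. Then $B=\prod_{h\in\mathcal M_c}B_h$, where $B_h$ is derived equivalent to the block belonging to $h$. Fix $h$ and use the notation of the previous subsection. By Rickard's theorem \cite{Ri1} and Propositions \ref{all-good} and \ref{tilting}, $B_h$ is Morita equivalent to
$$\End_\K(U)\simeq\End_\Lambda(H^0(U))$$
for some $U\in\T$. By Theorem \ref{tilt}(2) and (\ref{swap}), $\gamma(U)$ is a permutation of the gap sequence of $P_c(h)$.

Hence $B_h\simeq\End_{R[x]}(N_h)$ for an $R[x]/(h)$-module $N_h$ whose indecomposable summands have lengths forming a set with gap multiset $\mathcal H_{P_c(h)}$. Let $d$ be the matrix of $x$ on $\bigoplus_hN_h$. Then $B\simeq S_m(d,R)$ and $\mathcal M_d=\mathcal M_c$, and the identity map shows that $d\stackrel D\sim c$. This proves (1).

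If the equivalence is almost $\nu$-stable, then $B\simeq S_m(d,R)$ by (1), and $d\stackrel{AD}\sim c$ by \cite[Theorem 1.2(3)]{LX1}.
\end{proof}

\subsection{Stable equivalences: Proof of Theorem \ref{main}(3), (4) and Corollary \ref{cor}}

We first treat the simple blocks.

\begin{Lem}\label{field}
Let $K=R[x]/(f)$ with $f$ irreducible and inseparable. A basic indecomposable algebra $B$ that is stably equivalent of Morita type to $K$ is isomorphic to $K$.
\end{Lem}

\begin{proof}
The stable category of $B$ is zero, so $B$ is a division algebra. Since $Z^{\rm st}(K)=R[x]/(f,f')=K$ is a quotient of the field $Z(B)$, we may identify $Z(B)$ with $K$. Extending scalars in the bimodules shows that $B\otimes_RK$ is stably equivalent to $K\otimes_RK=K[x]/(f)$.

Multiplication makes $B$ a simple $B\otimes_RK$-module with endomorphism ring $B$. This module is not projective. Otherwise, since $B\otimes_RK$ is free over $K\otimes_RK$, the module $K$ would be projective over $K\otimes_RK$, and $K$ would be separable. So $B$ is the stable endomorphism ring of an indecomposable $K[x]/(f)$-module. Such a module is cyclic, so $B$ is commutative, and $B=K$.
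\end{proof}

Now let $A=\End_\Lambda(M)$ be a basic centralizer matrix algebra without semisimple blocks. Here $\Lambda$ is a product of algebras $R[x]/(f_i^{r_i})$ with $r_i\ge2$, and $M$ is a basic generator. Let $e\in A$ be the projection onto the summand $\Lambda$. Then $eAe=\Lambda$, $\nu(Ae)=D(eA)\simeq Ae$ and $eD(A)\simeq M$.

Applying $D\Hom_\Lambda(-,M)$ to a projective presentation of $M$ shows that $D(A)\in\pres(Ae)$. In particular, $\add(Ae)$ is the category of all projective-injective $A$-modules.

Let $B$ be a basic algebra without semisimple blocks. Choose an idempotent $\varepsilon$ such that $\add(B\varepsilon)$ is the category of projective-injective $B$-modules, and put $C=\varepsilon B\varepsilon$.

\begin{Lem}\label{transfer}
Let $F:\stm A\to\stm B$ be an equivalence. Suppose that $F$ matches the indecomposable non-projective modules in $\pres(Ae)$ with those in $\pres(B\varepsilon)$, and the indecomposable non-projective injective $A$-modules with those over $B$. Then $F$ induces an equivalence $\Psi:\stm\Lambda\to\stm C$, and $B$ is Morita equivalent to $\End_C(C\oplus\Psi M)$. Moreover, $C$ has no semisimple blocks.
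\end{Lem}

\begin{proof}
The first hypothesis gives $\Psi$. An indecomposable injective $B$-module is either a summand of $B\varepsilon$ or the image under $F$ of a non-projective summand of $D(A)$. Hence $D(B)\in\pres(B\varepsilon)$ and $\add(\varepsilon D(B))=\add(C\oplus\Psi M)$. Therefore
$$B\simeq\End_B(D(B))\simeq\End_C(\varepsilon D(B)).$$
A semisimple block of $C$ would give a semisimple block of $B$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}(3)]
Passing from $P$ to $\mathcal J_P$ amounts to replacing the non-projective summands of $M$ by their syzygies. So the ``if'' part follows from Lemma \ref{morita-type}(1) and (5).

For the converse, by Lemma \ref{morita-type}(1) we may assume that $A$ is the basic algebra of the block belonging to some $h=f^r\in\mathcal N_c$, and that $B$ is basic and indecomposable. We have to show that $B$ is Morita equivalent to $\End_\Lambda(N)$, where the lengths of the indecomposable summands of $N$ form the set $P_c(h)$ or $\mathcal J_{P_c(h)}$. For $r=1$ this is Lemma \ref{field}. Let $r\ge2$, so that neither algebra is semisimple.

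Choose $X$ and $Y$ as in Lemma \ref{morita-type}(3), and put $F=Y\otimes_A-$ and $G=X\otimes_B-$. These functors are exact and adjoint on both sides, so they preserve projective modules and injective modules. They therefore map $\add(Ae)$ and $\add(B\varepsilon)$ into each other, and likewise $\pres(Ae)$ and $\pres(B\varepsilon)$. Thus Lemma \ref{transfer} applies.

Since $B\varepsilon$ is a summand of $FG(B\varepsilon)$, we have $\add(B\varepsilon)=\add(Ye)$. Also $G(Ye)\in\add(Ae)$. By Lemma \ref{morita-type}(4), $C$ and $\Lambda$ are stably equivalent of Morita type.

For every $B$-module $N$ there are natural isomorphisms
$$\Hom_B(N,\nu F(Ae))\simeq D\Hom_A(Ae,GN)\simeq\Hom_A(GN,\nu(Ae))\simeq\Hom_B(N,F(Ae)).$$
Hence $\nu(Ye)\simeq Ye$. So $\add(B\varepsilon)$ is stable under $\nu$, and $C$ is self-injective \cite[Section 2.3]{HX2}.

Lemmas \ref{uniserial} and \ref{rigid}(c) now give $C\simeq\Lambda$. After this identification, $\Psi$ acts on the indecomposable non-projective modules as the identity or as $\Omega$. Hence $B$ is Morita equivalent to $\End_\Lambda(M)$ or to $\End_\Lambda(\Lambda\oplus\Omega M)$, as required.
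\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}(4)]
The ``if'' part follows from Lemma \ref{morita-type}(5). For the converse, delete the semisimple blocks of both algebras and pass to basic algebras $A$ and $B$. Let $F:\stm A\to\stm B$ be an equivalence. All $r_i$ are at least $3$, so $A$ has neither nodes nor simple projective modules. By $(\dagger)$, $B$ has no nodes. We check the hypotheses of Lemma \ref{transfer}; the arguments apply equally to a quasi-inverse of $F$.

Let $N$ be indecomposable, non-projective and non-injective. Apply Lemma \ref{MV}(3) to the exact sequence given by its injective envelope. We obtain an exact sequence without split summands that starts in $FN$. So $FN$ is not injective.

Next, let $N\in\pres(Ae)$ be indecomposable and non-projective. The projective covers of $N$ and $\Omega N$ are injective. Moreover $\Omega N$ has no projective summand, since such a summand would be injective. Apply Lemma \ref{MV}(3) to the sequences given by these two covers. This yields an exact sequence $0\to F\Omega N\to P'\to FN\to0$ and a surjection $P''\to F\Omega N$, with $P'$ and $P''$ projective-injective. Hence $FN\in\pres(B\varepsilon)$. (This step also appears in \cite[Section 2.3]{LX3}.)

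By Lemma \ref{transfer}, $C$ is stably equivalent to $\Lambda$ and has no semisimple blocks. By $(\dagger)$ it has no nodes, and so it is self-injective by Lemma \ref{MV}(2). Lemmas \ref{uniserial} and \ref{rigid}(a),(b) identify the blocks of $C$ with those of $\Lambda$. On each block, $\Psi$ then acts on indecomposable modules as the identity or as $\Omega$. The conclusion follows as in part (3).
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor}]
Statement (1) is known for centralizer matrix algebras derived equivalent to $S_n(c,R)$ \cite[Theorem 1.1]{HMZZ}, and by Theorem \ref{main}(1) there are no other algebras to consider.

A block determines both $R[x]/(h)$ and $P_c(h)$. Thus (2) follows from Theorem \ref{main}(1) by counting the rearrangements of a gap sequence. For the same reason, an isomorphism $S_m(d,R)\simeq S_{m'}(d',R)\times E$ with $E$ separable forces $d\stackrel{SM^*}\sim d'$. So (3) follows from Theorem \ref{main}(3).
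\end{proof}

\section{Examples and questions}\label{examples}

\begin{Bsp}
Let $c$ be nilpotent with Jordan blocks of sizes $1,4,5$. The gap sequence is $(1,3,1)$. Among all $R$-algebras, exactly three Morita classes are derived equivalent to $S_{10}(c,R)$. They are represented by the nilpotent matrices with block sizes $\{1,4,5\}$, $\{1,2,5\}$ and $\{3,4,5\}$. The derived Picard group is $\Aut_R(R[x]/(x^5))\times\ZZ\times G$, where $G\subset\Br_3$ is the subgroup of index $3$ consisting of the braids whose permutation fixes $2$.
\end{Bsp}

The next example shows that $SM^*$ cannot be replaced by $SM$ over an imperfect field.

\begin{Bsp}
Let $c$ be the companion matrix of an inseparable irreducible polynomial $f$, and let $d=0\in M_1(R)$. Then $\mathcal R_c=\mathcal R_d=\emptyset$, so $c\stackrel{SM}\sim d$. The centralizer algebras are $R[x]/(f)$ and $R$. They are not stably equivalent of Morita type, since only the second has zero stable center.
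\end{Bsp}

Both exclusions in Theorem \ref{main}(4) are needed.

\begin{Bsp}\label{ex-stable}
(1) Suppose that $f^2\in\mathcal M_c$ with $f$ irreducible. Then $S_n(c,R)$ has a node \cite[Lemma 2.10]{LX1}. By Lemma \ref{MV}(1), it is stably equivalent to an algebra with a simple projective non-injective module. No product of a centralizer matrix algebra and a semisimple algebra has such a module. The smallest instance is the stable equivalence between $R[x]/(x^2)$ and the algebra of triangular $2\times2$ matrices.

(2) Let $f$ be irreducible and inseparable, $K=R[x]/(f)$, and let $c$ be the companion matrix of $f^3$. Then $S_n(c,R)=R[x]/(f^3)$ is stably equivalent to $B=K[t]/(t^3)$; compare \cite[Proposition 8.11]{GKKP}. Indeed, both stable categories are $K$-linear with two indecomposable objects, all four Hom-spaces are one-dimensional over $K$, and composites of non-isomorphisms vanish.

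However, $B\otimes_R\overline R$ has a factor $\overline R[u,t]/(u^q,t^3)$ with $q>1$. So $B$ is not generated by one element over $R$, whereas a commutative algebra $S_m(d,R)$ equals its center $R[d]$. Hence $B$ is not a centralizer matrix algebra over $R$.

In particular, for inseparable $f$ the isomorphism $R[x]/(f^3)\simeq K[t]/(t^3)$ given by Cohen's structure theorem is one of rings and not of $R$-algebras, contrary to a statement in \cite[Section 2.4]{LX3}. Our proofs do not use that statement.
\end{Bsp}

We close with two questions that remain open here.

\medskip
\textbf{Question 1.} Which algebras are stably equivalent to $S_n(c,R)$ in the cases excluded from Theorem \ref{main}(4)? In particular, does the stable equivalence of Example \ref{ex-stable}(2) extend to the Auslander algebras?

\smallskip
\textbf{Question 2.} Is there a combinatorial parametrization of all silting complexes over $S_n(c,R)$ that extends Theorem \ref{tilt}(2)?

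\end{document}
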